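\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}\newtheorem*{definition}{Definition}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}
\title{A direct proof of anisotropic regularity conditions for suitable weak solutions to the 3d Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Wu proved three interior regularity criteria for suitable weak solutions to the 3d Navier-Stokes equations, in which smallness is required only of the horizontal vorticity, of one velocity component, or of the horizontal gradient. We give a short proof of all three, for the full range of exponents. It needs no compactness argument and no regularity theorem for a limiting system. The main step is to test the equations with one explicit divergence-free field, which compares the kinetic energy on different horizontal planes. The only regularity result that we quote is the classical $\varepsilon$-regularity theorem, and the smallness thresholds come out explicitly.
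\end{abstract}

\noindent{\bf MSC(2020):} 35Q30, 35B65.\\
{\bf Keywords:} Navier-Stokes equations, suitable weak solutions, one-component regularity.

\section{Introduction}

This paper deals with the local regularity of solutions to the incompressible 3d Navier-Stokes equations
\begin{equation}\label{NS}
u_t-\Delta u+u\cdot\nabla u+\nabla\Pi=0,\qquad \Div u=0,
\end{equation}
for a velocity $u$ and a pressure $\Pi$. We work in the class of solutions that goes back to Scheffer \cite{Sch} and to Caffarelli, Kohn and Nirenberg \cite{CKN}, in the form used by Lin \cite{Lin}.

\begin{definition}[Suitable weak solutions]
We call $(u,\Pi)$ a suitable weak solution in $\Omega\times(T_0,T_1)$ if
\begin{enumerate}[(i)]
\item $u\in L^\infty(T_0,T_1;L^2(\Omega))\cap L^2(T_0,T_1;H^1(\Omega))$ and $\Pi\in L^{3/2}(\Omega\times(T_0,T_1))$;
\item \eqref{NS} holds in the sense of distributions;
\item for every smooth $\psi\ge0$ vanishing near the parabolic boundary, and a.e.\ $t$,
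\begin{equation}\label{loc}
\begin{aligned}
\int_\Omega|u(t)|^2\psi(t)&+2\int_{T_0}^t\!\int_\Omega|\nabla u|^2\psi\\
&\le\int_{T_0}^t\!\int_\Omega\Big(|u|^2(\psi_t+\Delta\psi)+(|u|^2+2\Pi)\,u\cdot\nabla\psi\Big).
\end{aligned}
\end{equation}
\end{enumerate}
\end{definition}

Write $\omega=\curl u$, and let $x_h$, $u_h$, $\omega_h$, $\nabla_h$ consist of the first two components of $x$, $u$, $\omega$, $\nabla$. Let $B(r)=\{|x|<r\}$ and $Q(r)=B(r)\times(-r^2,0)$. For $1\le p,q\le\infty$ put
\begin{align*}
E_{p,q}(f,r)&=r^{1-\frac3p-\frac2q}\|f\|_{L^q(-r^2,0;L^p(B(r)))},\\
W_{p,q}(f,r)&=r^{2-\frac3p-\frac2q}\|f\|_{L^q(-r^2,0;L^p(B(r)))}.
\end{align*}
The first is dimensionless when $f$ is a velocity, and the second when $f$ is a velocity gradient or a pressure. The point $(0,0)$ is called regular if $u$ is bounded in some $Q(r)$.

By \cite{CKN}, the origin is regular if $\limsup_{r\to0}W_{2,2}(\nabla u,r)$ is small. Tian and Xin \cite{TX} and Gustafson, Kang and Tsai \cite{GKT} obtained such criteria for other scaled norms of $u$, $\nabla u$ and $\omega$. Seregin \cite{Se1,Se2} showed that a scaled norm may be merely bounded, provided that a suitable part of it, such as the one containing $\partial_3u$, is small along a sequence of radii. Wang and Zhang \cite{WZ} proved this with $u_h$ or $\nabla u_h$ as the small part. Wang and Wu \cite{WW} then established the three theorems below, and our purpose is to prove them more simply.

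\begin{theorem}\label{T1}
Let $1<p,q\le\infty$, $2\le3/p+2/q<3$ and $M>0$. There is $\varepsilon=\varepsilon(M,p,q)>0$ such that a suitable weak solution in $Q(1)$ is regular at $(0,0)$ whenever
\[
\limsup_{r\to0}W_{p,q}(\omega,r)\le M\quad\text{and}\quad\liminf_{r\to0}W_{p,q}(\omega_h,r)\le\varepsilon.
\]
\end{theorem}

The proof in \cite{WW} is a blow-up argument. It ends with the regularity of solutions having $\omega_h=0$, which follows from \cite{CKL} or from a bootstrap. We observe instead that
\begin{equation}\label{u3}
\Delta u_3=\partial_2\omega_1-\partial_1\omega_2.
\end{equation}
Hence smallness of $\omega_h$ makes $u_3$ small at a lower scale, and Theorem \ref{T1} needs no argument separate from that for the next result.

\begin{theorem}\label{T2}
Let $1<p,q\le\infty$ and $M>0$. There is $\varepsilon=\varepsilon(M,p,q)>0$ such that a suitable weak solution in $Q(1)$ is regular at $(0,0)$ in each of the following cases:
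\begin{enumerate}[(1)]
\item $1\le3/p+2/q<2$, and
\[
\limsup_{r\to0}E_{p,q}(u,r)\le M,\qquad\liminf_{r\to0}E_{p,q}(u_3,r)\le\varepsilon;
\]
\item $2\le3/p+2/q<3$, and
\[
\limsup_{r\to0}W_{p,q}(\nabla u,r)\le M,\qquad\liminf_{r\to0}W_{p,q}(\nabla u_3,r)\le\varepsilon.
\]
\end{enumerate}
\end{theorem}

The earlier proofs known to us all pass, by compactness, to a solution with $u_3=0$, and then need the regularity of that solution. For this, \cite{WW} quotes Neustupa and Penel \cite{NP}. The closest later work is that of Kukavica, Rusin and Ziane \cite{KRZ}, who assume bounds at one scale only. They treat the limiting system by a Moser-type iteration for $\omega_3$, a Bogovski\u{\i} correction and Stokes estimates. Kang and Nguyen \cite{KN} rely on that result and allow more general norms. Yu \cite{Yu} builds on \cite{KN} and obtains rates under additional stability hypotheses.

Our argument comes from the following observation. If $u_3=0$, then $\partial_3\Pi=0$. For every test function $\phi(x_h)$, the integral
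\[
\int\nabla_h^2\phi(u_h,u_h)\,dx_h=-\int\Pi\,\Delta_h\phi\,dx_h
\]
is therefore the same on all horizontal planes. If $\phi$ is convex near the origin, the left side controls the kinetic energy there. So the energy cannot concentrate on the planes near $x_3=0$ more than it does on an average plane. Lemma \ref{virial} turns this into an inequality valid for every solution, with an error that is small when $u_3$ is small. Testing the pressure equation with radial weights is an old device; see Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR} and Seregin and \v{S}ver\'ak \cite{SS}. Our weight is the one familiar from Morawetz estimates. We have not seen it used to compare planes in this problem.

The proof gives $\varepsilon=\exp(-C(1+M)^C)$, with $C=C(p,q)$, in Theorems \ref{T1} and \ref{T2}. It uses the bounds at all small scales that these theorems provide, and we do not claim a new proof of the one-scale theorem of \cite{KRZ}.

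\begin{theorem}\label{T3}
There is an absolute constant $\varepsilon>0$ such that a suitable weak solution in $Q(1)$ is regular at $(0,0)$ whenever
\[
\limsup_{r\to0}\frac1r\iint_{Q(r)}|\nabla_hu|^2\,dxdt\le\varepsilon.
\]
\end{theorem}

Here we keep two ideas of \cite{WW}: subtracting the horizontal mean of $u$, and working in $L^{10/3}$. It turns out that an exponent larger than $3$ also gives a quick proof of the scale-invariant bounds needed for the first two theorems, for which see \cite{Se1,WZ,KN}. A single iteration thus serves all three theorems, and Theorem \ref{T3} is an immediate consequence of it.

Section 2 fixes the notation and contains the lemmas. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorem \ref{T3} in Section 4.

\section{Notations and auxiliary lemmas}

From now on $(u,\Pi)$ is a suitable weak solution in $Q(1)$. Repeated indices are summed from $1$ to $3$. Constants $C$ depend at most on the Lebesgue exponents involved. For $0<r\le1$ let
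\[
N(r)^2=\esssup_{-r^2<t<0}\frac1r\int_{B(r)}|u|^2+\frac1r\iint_{Q(r)}|\nabla u|^2,\qquad P(r)=W_{\frac32,\frac32}(\Pi,r).
\]
The scaling $(u,\Pi)\mapsto(ru(rx,r^2t),\,r^2\Pi(rx,r^2t))$ reduces estimates between the radii $r$ and $\theta r$ to the case $r=1$. By H\"older's inequality, lowering $p$ or $q$ increases $E_{p,q}$ and $W_{p,q}$ by at most a constant factor. Sobolev's inequality and interpolation give
\begin{equation}\label{emb}
E_{a,b}(u,r)\le CN(r)\qquad\text{if }2\le a\le6\text{ and }\tfrac3a+\tfrac2b\ge\tfrac32.
\end{equation}
We abbreviate $\|\cdot\|_{L^2(B(1))}$ and $\|\cdot\|_{H^1(B(1))}$ to $\|\cdot\|_{L^2}$ and $\|\cdot\|_{H^1}$. We also use the square $S=(-\frac12,\frac12)^2$, the cube $K=(-\frac12,\frac12)^3\subset B(1)$, and a fixed even function $\chi\in C_c^\infty(-\frac12,\frac12)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac14,\frac14]$.

We quote the classical $\varepsilon$-regularity theorem.

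\begin{theorem}[\cite{CKN,Lin,LS}]\label{eps}
There is an absolute constant $\varepsilon_0>0$ such that, if $E_{3,3}(u,r)^2+P(r)<\varepsilon_0$ for some $r\in(0,1]$, then $u$ is bounded in $Q(r/2)$.
\end{theorem}

The next three lemmas are standard, and we include their short proofs.

\begin{lemma}
For $0<r\le1$ and $0<\theta\le1/2$,
\begin{align}
N(r/2)^2&\le C\big(1+E_{3,3}(u,r)^2+P(r)\big)^{3/2},\label{energy}\\
E_{3,3}(u,\theta r)^2+P(\theta r)&\le C\theta^{2/3}P(r)+C\theta^{-4/3}E_{3,3}(u,r)^2.\label{pressure}
\end{align}
\end{lemma}

\begin{proof}
Let $r=1$. A cut-off function in \eqref{loc} bounds $N(1/2)^2$ by $C\iint_{Q(1)}(|u|^2+|u|^3+|u||\Pi|)$, which gives \eqref{energy}.

Next let $\Pi_1=R_iR_j(u_iu_j\mathbf 1_{B(1)})$, where the $R_i$ are the Riesz transforms. For a.e.\ $t$ we have $\|\Pi_1\|_{L^{3/2}(\mathbb R^3)}\le C\|u\|_{L^3(B(1))}^2$, and $\Pi-\Pi_1$ is harmonic in $B(1)$. Hence
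\[
\|\Pi\|_{L^{3/2}(B(\theta))}\le C\theta^2\|\Pi\|_{L^{3/2}(B(1))}+C\|u\|_{L^3(B(1))}^2.
\]
Taking the $L^{3/2}$ norm in time and multiplying by $\theta^{-4/3}$ gives the bound for $P(\theta)$. The bound for $E_{3,3}(u,\theta)$ follows from $Q(\theta)\subset Q(1)$.
\end{proof}

\begin{lemma}\label{pot}
Let $k(x)=|x|^{-2}\mathbf 1_{B(1/2)}(x)$. If $f,G\in L^1(B(1))$ and $\Delta f=\Div G$ in $B(1)$, then
\[
|f|\le C\,k*(|G|\mathbf 1_{B(1)})+C\|f\|_{L^1(B(1))}\qquad\text{a.e.\ in }B(1/2).
\]
\end{lemma}

\begin{proof}
The function $\Gamma=-\chi(|x|)/(4\pi|x|)$ satisfies $|\nabla\Gamma|\le Ck$ and $\Delta\Gamma=\delta_0-\eta$ with $\eta\in C_c^\infty(B(1/2))$. Thus $f=\partial_j\Gamma*G_j+\eta*f$ in $B(1/2)$.
\end{proof}

\begin{lemma}\label{slice}
For $f\in H^1(B(1))$,
\[
\esssup_{|x_3|<1/2}\int_S|f|^2\,dx_h+\int_K\frac{|f|^2}{|x_h|}\,dx\le C\|f\|_{L^2}\|f\|_{H^1}.
\]
\end{lemma}

\begin{proof}
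We may assume that $f$ is smooth. It suffices to bound both terms by $C\int_K(g+|\nabla g|)$, where $g=|f|^2$. For the first term, use the fundamental theorem of calculus in $x_3$. For the second, use $1/|x_h|\le\chi(|x_h|)/|x_h|+4$ and integrate by parts with $1/|x_h|=\nabla_h\cdot(x_h/|x_h|)$.
\end{proof}

To treat the three theorems together, let $H(r)$ be any one of
\begin{enumerate}[(a)]
\item $E_{p,q}(u,r)$, with $3/p+2/q<2$;
\item $W_{p,q}(\omega,r)$, with $3/p+2/q<3$ and $q>1$;
\item $W_{2,2}(\nabla_hu,r)$.
\end{enumerate}

\begin{lemma}\label{decay}
There is $s\in(3,10/3]$, depending only on the choice of $H$ and equal to $10/3$ in case {\rm(c)}, such that $X(r)=E_{s,s}(u,r)$ satisfies
\[
X(\theta r)^s\le C\theta^{s-3}X(r)^s+C\theta^{s-5}H(r)^{s-2}N(r)^2
\]
for $0<r\le1$ and $0<\theta\le1/2$.
\end{lemma}

\begin{proof}
Let $r=1$, $H=H(1)<\infty$ and $N=N(1)$. The claim is that
\begin{equation}\label{claim}
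\iint_{Q(\theta)}|u|^s\le C\theta^2\iint_{Q(1)}|u|^s+CH^{s-2}N^2.
\end{equation}

\emph{Cases (a) and (b).} There are $w,h\ge0$ and an exponent $m$ with $\kappa:=3/m+2/q<2$ such that
\[
|u|\le w+h\ \text{ in }Q(1/2),\qquad E_{m,q}(w,1)\le CH,\qquad h=C\|u(t)\|_{L^1(B(1))}.
\]
In case (a), take $w=|u|$ and $m=p$. In case (b), apply Lemma \ref{pot} to $\Delta u=-\curl\omega$ and take $w=Ck*(|\omega|\mathbf 1_{B(1)})$. The hypotheses on $p,q$ allow us to choose $m\in[p,\infty]$ with $3/p-1<3/m<2-2/q$. The bound for $w$ is then Young's inequality, since $k\in L^\ell$ for $1\le\ell<3/2$.

Fix $s\in(3,10/3]$ with $(s-2)\kappa\le2$. Distinguishing $w\ge h$ from $w<h$, we get
\[
|u|^s\le(2h)^s+(2w)^{s-2}|u|^2\qquad\text{in }Q(1/2).
\]
As $h$ does not depend on $x$, we have $\iint_{Q(\theta)}h^s\le C\theta^3\iint_{Q(1)}|u|^s$. Define $a,b$ by $2/a=1-(s-2)/m$ and $2/b=1-(s-2)/q$. The condition $(s-2)\kappa\le2$ gives $2\le a\le6$, $2\le b\le\infty$ and $3/a+2/b\ge3/2$. So H\"older's inequality and \eqref{emb} yield
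\[
\iint_{Q(1)}w^{s-2}|u|^2\le E_{m,q}(w,1)^{s-2}E_{a,b}(u,1)^2\le CH^{s-2}N^2,
\]
and \eqref{claim} follows.

\emph{Case (c).} Let $s=10/3$, $\bar u(x_3,t)=\int_Su\,dx_h$ and $g(x_3,t)=\int_S|u|^2dx_h$. Since $\bar u$ does not depend on $x_h$, Jensen's inequality gives $\iint_{Q(\theta)}|\bar u|^s\le\pi\theta^2\iint_{Q(1)}|u|^s$. The two-dimensional Gagliardo-Nirenberg inequality for functions of mean zero gives
\[
\int_S|u-\bar u|^{10/3}dx_h\le Cg\,\Big(\int_S|\nabla_hu|^2dx_h\Big)^{2/3}.
\]
By Lemma \ref{slice}, $\int_{-1/2}^{1/2}g^3dx_3\le C\|u\|_{L^2}^4\|u\|_{H^1}^2$. Hence H\"older's inequality in $x_3$ shows that
\[
\int_K|u-\bar u|^{10/3}\le C\|u\|_{L^2}^{4/3}\|u\|_{H^1}^{2/3}\|\nabla_hu\|_{L^2}^{4/3}.
\]
The time integral of the right side is at most $CN^2H^{4/3}$. Since $B(\theta)\subset K$, this proves \eqref{claim}.
\end{proof}

We come to the key lemma, which compares horizontal planes.

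\begin{lemma}\label{virial}
Let $0<r\le1/4$, and let $\tau\in C_c^\infty(-1,0)$ with $0\le\tau\le1$. Then
\[
\frac1{r^2}\int\tau\int_{B(r)}|u|^2\,dxdt\le C\int\tau\,\|u\|_{L^2}\|u\|_{H^1}\,dt+CR,
\]
where $R=r^{-4}(1+\|\tau'\|_{L^\infty})\iint_{Q(1)}|u_3|(1+|u|)$.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(Q(1))$, test \eqref{NS} with the divergence-free field $\nabla\partial_3\varphi-e_3\Delta\varphi$. The pressure drops out. Since $\Div u=0$, the gradient part of the field drops out of the linear terms. What remains is
\begin{equation}\label{id}
\iint u_iu_j\,\partial_i\partial_j\partial_3\varphi=\iint u_3\,(\partial_t+\Delta+u\cdot\nabla)\Delta\varphi.
\end{equation}
Take $\varphi=\tau(t)\,b(x_3)\,\phi(x_h)$, where
\[
\phi=\chi(|x_h|)\sqrt{r^2+|x_h|^2},\qquad b(x_3)=\int_{x_3}^{x_3/(4r)}\chi(y)\,dy.
\]
Then $b\phi\in C_c^\infty(K)$ and $|\nabla^l(b\phi)|\le Cr^{-l}$ for $0\le l\le4$. Moreover, $b'=\beta-\chi$ with $\beta(x_3)=\frac1{4r}\chi(\frac{x_3}{4r})$. Put
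\[
V(x_3,t)=\int_S\nabla_h^2\phi(u_h,u_h)\,dx_h.
\]
The terms on the left of \eqref{id} with $i,j\le2$ add up to $\iint\tau\,b'\,V\,dx_3dt$. Every other term of \eqref{id} contains a factor $u_3$ and is bounded by $CR$. Therefore
\begin{equation}\label{planes}
\iint\tau\,\beta\,V\,dx_3dt\le\iint\tau\,\chi\,V\,dx_3dt+CR.
\end{equation}

For $|x_h|\le1/4$, the eigenvalues of $\nabla_h^2\phi$ are $(r^2+|x_h|^2)^{-1/2}$ and $r^2(r^2+|x_h|^2)^{-3/2}$. Both lie in $(0,1/|x_h|]$, and both exceed $1/(3r)$ when $|x_h|\le r$. For $|x_h|\ge1/4$ we have $|\nabla_h^2\phi|\le C$. Consequently
\[
\frac1{3r}\int_{|x_h|<r}|u_h|^2dx_h-C\int_S|u|^2dx_h\le V\le C\int_S\frac{|u|^2}{|x_h|}\,dx_h.
\]
Now $\beta\ge0$, $\int\beta\le1$, and $\beta=1/(4r)$ for $|x_3|\le r$. So Lemma \ref{slice} gives, for a.e.\ $t$,
\begin{align*}
\int\beta V\,dx_3&\ge\frac1{12r^2}\int_{B(r)}|u_h|^2-C\|u\|_{L^2}\|u\|_{H^1},\\
\int\chi V\,dx_3&\le C\|u\|_{L^2}\|u\|_{H^1}.
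\end{align*}
Inserting these in \eqref{planes} proves the lemma with $u_h$ in place of $u$ on the left. Finally, $r^{-2}\iint_{Q(1)}|u_3|^2\le R$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

Both theorems follow from two propositions. In them, $H$, $s$ and $X$ are as in Lemma \ref{decay}. Since $s>3$, we have $E_{3,3}(u,r)\le CX(r)$.

\begin{proposition}\label{bounds}
If $M>0$ and $\limsup_{r\to0}H(r)\le M$, then
\begin{equation}\label{limsup}
\limsup_{r\to0}\big(X(r)^2+P(r)\big)\le C\Big(M^{\frac{2s-4}{s}}+M^{\frac{2s-4}{s-3}}\Big).
\end{equation}
In particular, with $L=C(1+M)^C\ge1$, there is $r_1>0$ such that
\begin{equation}\label{typeI}
X(r)+P(r)+N(r)\le L\qquad\text{for }0<r\le r_1.
\end{equation}
\end{proposition}

\begin{proof}
Choose $r_0\le1$ such that $H(r)\le2M$ for $r\le r_0$. Let $0<\theta\le1/4$ and $F(r)=X(r)^2+\theta^2P(r)$. Apply Lemma \ref{decay} between the radii $r/2$ and $\theta r$, raise the result to the power $2/s$, and use \eqref{energy} and $X(r/2)\le CX(r)$. For $r\le r_0$ this gives
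\[
X(\theta r)^2\le C\theta^{2-6/s}F(r)+C_\theta M^{2-4/s}\big(1+F(r)\big)^{3/s},
\]
where $C_\theta$ may also depend on $\theta$. By \eqref{pressure}, $\theta^2P(\theta r)\le C\theta^{2/3}F(r)$.

We now use $s>3$ twice. First, we can fix $\theta$ so that $C\theta^{2-6/s}+C\theta^{2/3}\le1/4$. Second, $3/s<1$, so Young's inequality gives
\[
F(\theta r)\le\tfrac12F(r)+C\Big(M^{\frac{2s-4}{s}}+M^{\frac{2s-4}{s-3}}\Big)\qquad\text{for }r\le r_0.
\]
By \eqref{emb}, $u\in L^{10/3}(Q(1))$, so $F$ is bounded on $[\theta r_0,r_0]$. Iterating proves \eqref{limsup}, and \eqref{typeI} then follows from \eqref{energy}.
\end{proof}

\begin{proposition}\label{one}
For $L\ge1$ there is $\varepsilon_*\ge\exp(-CL^C)$, depending only on $L$ and $s$, with the following property. If \eqref{typeI} holds and $E_{1,1}(u_3,\rho)\le\varepsilon_*$ for some $\rho\le r_1$, then $(0,0)$ is a regular point.
\end{proposition}

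\begin{proof}
Rescale so that $\rho=1$. Let $n\ge4$ be an integer, to be fixed below, and set $\varepsilon_*=n^{-16n}$. By the Cauchy-Schwarz inequality,
\[
\iint_{Q(1)}|u_3|(1+|u|)\le\varepsilon_*^{1/2}\Big(\iint_{Q(1)}(1+|u|)^3\Big)^{1/2}\le CL^2n^{-8n}.
\]
As $r$ runs through $n^{-1},n^{-2},\dots,n^{-n}$, the intervals $I=(-r^2,-r^2/n^2)$ are disjoint. So for one of these radii, which we now fix,
\[
\int_I\|u\|_{H^1}^2\,dt\le\frac{L^2}{n},\qquad\text{and hence}\qquad\int_I\|u\|_{L^2}\|u\|_{H^1}\,dt\le\frac{rL^2}{\sqrt n}.
\]
Choose $\tau\in C_c^\infty(I)$ with $0\le\tau\le1$ and $|\tau'|\le Cn^2/r^2$, such that $\tau=1$ on $(-r^2,0)$ outside a set of measure $3r^2/n^2$. Since $N(r)\le L$, this set of times contributes at most $3L^2/n^2$ to $r^{-3}\iint_{Q(r)}|u|^2$. Lemma \ref{virial} and $r\ge n^{-n}$ now give
\[
E_{2,2}(u,r)^2=\frac1{r^3}\iint_{Q(r)}|u|^2\le\frac{3L^2}{n^2}+\frac{CL^2}{\sqrt n}+\frac{Cn^2}{r^7}L^2n^{-8n}\le\frac{CL^2}{\sqrt n}.
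\]

Define $\gamma\in(0,1)$ by $1/3=\gamma/2+(1-\gamma)/s$. By interpolation,
\[
E_{3,3}(u,r)^2\le E_{2,2}(u,r)^{2\gamma}X(r)^{2-2\gamma}\le CL^2n^{-\gamma/2}.
\]
Take $\theta=n^{-\gamma/4}$, with $n$ so large that $\theta\le1/2$. Then \eqref{pressure} yields
\[
E_{3,3}(u,\theta r)^2+P(\theta r)\le CL^2n^{-\gamma/6}.
\]
For a suitable $n\le CL^{12/\gamma}$ the right side is less than $\varepsilon_0$, and Theorem \ref{eps} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Proposition \ref{bounds} gives \eqref{typeI}. We use case (a) for Theorem \ref{T2}(1), and case (b) for Theorems \ref{T1} and \ref{T2}(2), noting that $|\omega|\le2|\nabla u|$. By Proposition \ref{one}, it remains to find $\rho\le r_1$ with $E_{1,1}(u_3,\rho)\le\varepsilon_*$.

In Theorem \ref{T2}(1), there is $\rho\le r_1$ with $E_{1,1}(u_3,\rho)\le CE_{p,q}(u_3,\rho)\le2C\varepsilon$. So $\varepsilon=\varepsilon_*/(2C)$ suffices.

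In the other two cases $\Delta u_3=\Div G$. Here $G=\nabla u_3$ in Theorem \ref{T2}(2) and, by \eqref{u3}, $G=(-\omega_2,\omega_1,0)$ in Theorem \ref{T1}. By hypothesis there is $r\le r_1$ with $W_{1,1}(G,r)\le C\varepsilon$. Rescale $r$ to $1$, integrate the inequality of Lemma \ref{pot} over $Q(\theta)$, and scale back. Since $k\in L^1$ and $|Q(\theta)|=C\theta^5$, we obtain
\[
E_{1,1}(u_3,\theta r)\le C\theta^{-4}W_{1,1}(G,r)+C\theta N(r)\qquad\text{for }0<\theta\le1/2.
\]
For $\theta=\varepsilon^{1/5}$ the right side is at most $CL\varepsilon^{1/5}$. So $\varepsilon=(\varepsilon_*/(CL))^5$ and $\rho=\theta r$ suffice.

In all cases $\varepsilon\ge\exp(-C(1+M)^C)$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Proposition \ref{bounds} in case (c), with $s=10/3$ and $M=\varepsilon^{1/2}$. It gives
\[
\limsup_{r\to0}\big(E_{3,3}(u,r)^2+P(r)\big)\le C(\varepsilon^{2/5}+\varepsilon^4)
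\]
with an absolute constant $C$. For small $\varepsilon$ the right side is less than $\varepsilon_0$, and Theorem \ref{eps} applies.
\end{proof}

\begin{remark}
The proofs allow the hypotheses to be mixed. Suppose that any one of the quantities (a), (b), (c) has $\limsup$ at most $M$. Then the origin is regular as soon as any one of $E_{1,1}(u_3,r)$, $W_{1,1}(\nabla u_3,r)$, $W_{1,1}(\omega_h,r)$ has $\liminf$ at most $\exp(-C(1+M)^C)$. Since $|\nabla u_3|\le C|\nabla_hu|$ by incompressibility, the quantity in Theorem \ref{T3} need only be bounded, and small along one sequence of radii.
\end{remark}

\begin{remark}
Each proof ends by verifying the hypothesis of Theorem \ref{eps}, which is stable under small translations in time. If the solution is also defined and suitable for small $t>0$, it is therefore bounded in a full neighborhood of $(0,0)$.
\end{remark}

\begin{thebibliography}{99}

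\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{CKL} D. Chae, K. Kang and J. Lee, On the interior regularity of suitable weak solutions to the Navier-Stokes equations, Comm. Partial Differential Equations 32 (2007), 1189--1207.

\bibitem{FR} J. Frehse and M. R\r{u}\v{z}i\v{c}ka, On the regularity of the stationary Navier-Stokes equations, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 21 (1994), 63--95.

\bibitem{GKT} S. Gustafson, K. Kang and T.-P. Tsai, Interior regularity criteria for suitable weak solutions of the Navier-Stokes equations, Comm. Math. Phys. 273 (2007), 161--176.

\bibitem{KN} K. Kang and D. D. Nguyen, Local regularity criteria in terms of one velocity component for the Navier-Stokes equations, J. Math. Fluid Mech. 25 (2023); arXiv:2206.02490.

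\bibitem{KRZ} I. Kukavica, W. Rusin and M. Ziane, An anisotropic partial regularity criterion for the Navier-Stokes equations, J. Math. Fluid Mech. 19 (2017); arXiv:1511.02807.

\bibitem{LS} O. Ladyzhenskaya and G. Seregin, On partial regularity of suitable weak solutions to the three-dimensional Navier-Stokes equations, J. Math. Fluid Mech. 1 (1999), 356--387.

\bibitem{Lin} F. Lin, A new proof of the Caffarelli-Kohn-Nirenberg theorem, Comm. Pure Appl. Math. 51 (1998), 241--257.

\bibitem{NP} J. Neustupa and P. Penel, Regularity of a suitable weak solution to the Navier-Stokes equations as a consequence of regularity of one velocity component, in: Applied Nonlinear Analysis, Kluwer/Plenum, New York, 1999, 391--402.

\bibitem{Sch} V. Scheffer, Partial regularity of solutions to the Navier-Stokes equations, Pacific J. Math. 66 (1976), 535--552.

\bibitem{Se1} G. Seregin, Estimates of suitable weak solutions to the Navier-Stokes equations in critical Morrey spaces, J. Math. Sci. 143 (2007); arXiv:math/0607534.

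\bibitem{Se2} G. Seregin, Local regularity for suitable weak solutions of the Navier-Stokes equations, Russian Math. Surveys 62 (2007), 595--614.

\bibitem{SS} G. Seregin and V. \v{S}ver\'ak, Navier-Stokes equations with lower bounds on the pressure, Arch. Ration. Mech. Anal. 163 (2002), 65--86.

\bibitem{TX} G. Tian and Z. Xin, Gradient estimation on Navier-Stokes equations, Comm. Anal. Geom. 7 (1999), 221--257.

\bibitem{WZ} W. Wang and Z. Zhang, On the interior regularity criterion and the number of singular points to the Navier-Stokes equations, arXiv:1201.1100.

\bibitem{WW} Y. Wang and G. Wu, Anisotropic regularity conditions for the suitable weak solutions to the 3d Navier-Stokes equations, arXiv:1410.2991.

\bibitem{Yu} R. Yu, Finite-scale one-component regularity via harmonic pressure for the 3D Navier-Stokes equations, arXiv:2606.08352.

\end{thebibliography}
\end{document}
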